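\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newcommand{\Fb}{\overline{F}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Rd}{\mathbb{R}^d}

\title{The Power-Law Hypothesis for PageRank\\ on Directed Geometric Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be the PageRank and $N$ the in-degree of a typical vertex in a directed random graph whose vertices form a Poisson process on a homogeneous space. The connection probabilities may depend on the relative positions in any way, and the two arcs joining a pair of vertices may have any dependence. Such graphs can have many short cycles, so that $R$ is a weighted random sum of dependent summands. We assume that the rate of arcs between two types of vertices is at most a constant multiple of what their degrees predict. If $N$ has a power-law tail with index $\alpha>1$, we prove that
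$$P(R>x)\asymp P(N>x),\qquad x\to\infty,$$
for every damping factor and every such geometry, and that a high rank is produced by a single hub. For directed geometric inhomogeneous random graphs with reciprocity, we show that $P(R>x)/P(N>x)$ converges and we identify the limit.

\medskip\noindent
{\em Keywords:} PageRank; power-law hypothesis; weighted random sums; random connection model; clustering; regular variation.

\noindent
{\em 2020 Mathematics Subject Classification:} Primary 05C80; Secondary 60G55, 60G70, 60F10.
\end{abstract}

\section{Introduction}

Weighted random sums are the basic tool in the probabilistic analysis of ranking algorithms. The best known of these algorithms is PageRank \cite{BP}, which gives the vertices of a directed graph the scores
\begin{equation}\label{eq:PR}
R_v=1-c+\sum_{u\to v}\frac{c}{D_u}\,R_u ,
\end{equation}
where $D_u$ is the out-degree of $u$ and $c\in(0,1)$ is the damping factor. In the World Wide Web, and in other real networks, these scores appear to follow a power law with the same index as the in-degrees \cite{PRU,GHL}. The assertion that they do is called the {\em power-law hypothesis}. Finding the proportion of highly ranked pages was the motivating application of Olvera-Cravioto's work \cite{OC} on the tail of $\sum_{i=1}^N C_iX_i$. There the vector $(N,C_1,C_2,\dots)$ may have any dependence structure, while the $\{X_i\}$ are independent, identically distributed (i.i.d.) and independent of that vector.

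In \eqref{eq:PR} the summands are the ranks of the neighbors of $v$, and they can be treated as independent when the graph is locally a tree. Real directed networks are not of this kind: they contain many triangles and many reciprocated arcs \cite{ASB}. The neighbors of a vertex then share their sources of rank, and part of their rank comes from the vertex itself. This paper proves the power-law hypothesis for a large class of directed graphs with these features. We write $f\sim g$ if $f(x)/g(x)\to1$ as $x\to\infty$, and $f\asymp g$ if this ratio stays bounded away from zero and infinity.

On a branching tree with i.i.d.\ weights independent of $N$, and with $N$ regularly varying of index $\alpha>1$, the relation
\begin{equation}\label{eq:tree}
P(R>x)\sim\frac{(E[C_1]E[R])^\alpha}{1-E[N]E[C_1^\alpha]}\,P(N>x)
\end{equation}
was obtained in \cite{VL,JOC}, and dependent weights were treated in \cite{OCtrees}. The hypothesis was then proved for the directed configuration model \cite{CLOC} and for inhomogeneous random digraphs \cite{LOC}, with correlated in- and out-degrees in \cite{OC21}. The largest ranks in the configuration model were studied in \cite{CCPQ}. All of these graphs are locally trees. Some condition on the graph is needed, since the hypothesis fails for directed preferential attachment \cite{BOC}.

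Less is known beyond trees. It was shown in \cite{GHL} that the PageRank distribution converges whenever the graphs converge locally, and that bounded out-degrees give a power-law lower bound. Finding conditions on the limit under which the hypothesis holds is listed there as an open problem. On undirected graphs, symmetry implies that PageRank is at most the degree \cite{HHL}; see \cite{BHHL} for a recent application. The extension to directed graphs in \cite{HHL} requires a bounded ratio of in- and out-degrees. I am not aware of an earlier proof of the upper bound for a scale-free directed model with clustering.

The usual way to obtain clustering in a sparse graph is to place the vertices in a space and to favor short connections, as in hyperbolic random graphs \cite{Kr}, geometric inhomogeneous random graphs \cite{BKL} and continuum scale-free percolation \cite{DW}. A directed version with reciprocity was introduced in \cite{ASB}, where it reproduces the degrees, reciprocity and triangle counts of many real networks. Our first result establishes the hypothesis for the Poisson versions of these models, and in fact for an arbitrary homogeneous geometry. It allows every $c<1$, infinite variance, and any dependence between in- and out-degrees. The second result is a one-big-jump principle in the same generality. The third gives the counterpart of \eqref{eq:tree} in Euclidean space.

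The main difficulty lies in the upper bound. The rank of a vertex is a sum over the paths that end there, a path of length $k$ being discounted by $c^k$. An estimate that loses a constant factor at each step is therefore useful only for small $c$. We avoid such losses as follows. Given that the random surfer has followed a certain path, the other vertices form a mixture of thinned Poisson processes. Deleting a vertex can only redirect the flow that this vertex would have received. The rank at the end of the path is thus bounded by the flows into the path and into the deleted vertices, both measured in an unconditioned graph. This bound is additive along the path, so it loses only a polynomial factor in $k$.

Section~\ref{S.Main} defines the model and states the results. Section~\ref{S.Upper} contains the upper bound. Section~\ref{S.Lower} gives the lower bound and a law of large numbers for the flow into a hub. The theorems are proved in Section~\ref{S.Proofs}.

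\section{Main Results}\label{S.Main}

Let $\Gamma$ be a locally compact, second countable, unimodular group, with identity $e$ and a Haar measure $d\gamma$. Let $(\mathbb T,\nu)$ be a standard Borel probability space of {\em types}. A {\em point} is a pair $u=(\gamma_u,t_u)\in\Gamma\times\mathbb T$. We put $\lambda=d\gamma\otimes\nu$ and suppose that $\lambda$ has no atoms, which can be arranged by adding a uniform label to the type.

\begin{defn}\label{D.Model}
For each pair of distinct points $u,v$, fix measurably a joint law for the presence of the arcs $u\to v$ and $v\to u$. This law must be unchanged when $\gamma_u$ and $\gamma_v$ are multiplied on the left by the same group element. Let $p(u,v)$ be the probability of $u\to v$. For a countable set $S$ of points, $G(S)$ is the directed graph on $S$ in which different pairs are sampled independently from these laws.

Let $\eta$ be a Poisson process with intensity $\lambda$, and let $o=(e,T)$, where $T$ has law $\nu$ and is independent of $\eta$. We write $G=G(\eta\cup\{o\})$ and $G^0=G(\eta)$, and call $o$ the typical vertex.
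\end{defn}

The main examples of $\Gamma$ are $\Rd$ and tori. Spheres, hyperbolic spaces and regular trees are included through their isometry groups. No monotonicity or continuity of $p$ is required.

We write $P_t$ and $E_t$ for conditioning on $T=t$, and set
$$\kappa(s,t)=\int_\Gamma p\big((\gamma,s),(e,t)\big)\,d\gamma,\qquad
w^+(s)=\int\kappa(s,t)\,\nu(dt),\qquad w^-(t)=\int\kappa(s,t)\,\nu(ds).$$
Under $P_t$, the in-degree $N$ and the out-degree $D$ of $o$ are Poisson with means $w^-(t)$ and $w^+(t)$. A function of the type is evaluated at $T$ when its argument is omitted. Let $\Fb(x)=P(w^->x)$.

\begin{assumption}\label{A.Main}
The functions $w^\pm$ are finite, $\mu=E[w^-]=E[w^+]<\infty$, and for some $K_0\ge1$,
\begin{equation}\label{eq:mixing}
\kappa(s,t)\le K_0\,w^+(s)\,\big(1+w^-(t)\big),\qquad s,t\in\mathbb T .
\end{equation}
\end{assumption}

If the types of the two ends of an arc are independent, then $\kappa(s,t)=w^+(s)w^-(t)/\mu$ and \eqref{eq:mixing} holds. Note that the positions have been integrated out of this condition.

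\begin{defn}
The {\em damped walk} follows a uniformly chosen outgoing arc with probability $c$ and is killed otherwise. It is also killed at a vertex without outgoing arcs. Let $g(u,v)$ be its expected number of visits to $v$ when it starts at $u$. The {\em PageRank} of $v$ is $R_v=(1-c)\sum_u g(u,v)$, the minimal nonnegative solution of \eqref{eq:PR}, and $R=R_o$. The {\em personalized PageRank} of $o$ is the vector $\pi(v)=(1-c)g(o,v)$. The {\em flow into} $o$ is
$$H=\sum_{u}P\big(\text{the damped walk from $u$ visits $o$}\mid G\big),$$
and $h(t)=E_t[H]$.
\end{defn}

We say that $\Fb$ is {\em of power type} if it is positive and there are $1<a\le b<\infty$ and $K<\infty$ with
\begin{equation}\label{eq:power}
K^{-1}y^{-b}\le \Fb(xy)/\Fb(x)\le Ky^{-a},\qquad x,y\ge1 .
\end{equation}
By Potter's bounds \cite[Theorem 1.5.6]{BGT}, this includes every regularly varying tail with index $\alpha>1$.

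The first theorem is the power-law hypothesis. Its bounds are non-asymptotic and need no regularity of $\Fb$.

\begin{thm}\label{T.Bounds}
Suppose Assumption~\ref{A.Main} holds, and let $c\in(0,1)$. For every integer $m\ge2$ and all $x\ge1$,
\begin{equation}\label{eq:bounds}
\frac12\,\Fb(K_1x)\le P(R>x)\le K_2\,E\left[\frac{1+w^-}{x}\wedge\Big(\frac{1+w^-}{x}\Big)^m\right].
\end{equation}
Here $K_2$ depends only on $c,m,K_0$ and an upper bound for $\mu$, and $K_1=4L/(c(1-c))$ for any integer $L\ge1$ with $E[w^+\I(D\ge L)]\le1/(32K_0)$. If $\Fb$ is of power type, then
$$P(R>x)\asymp\Fb(x)\asymp P(N>x),\qquad x\to\infty .$$
\end{thm}

The following example shows that \eqref{eq:mixing} cannot be dropped, however small $c$ is.

\begin{example}
Take $\Gamma=\mathbb R$ and $\nu(\{n\})=(1-1/\beta)\beta^{-n}$ for $n\ge0$, where $\beta>1$. Let $u\to v$ exactly when $t_v=t_u+1$ and $|\gamma_u-\gamma_v|\le1/(2\nu(\{t_v\}))$. Then $w^+=1$ and $w^-\le\beta$. The walk meets a new, independent Poisson process at every step, so it survives each step with probability $c_1=c(1-e^{-1})$. The mass transport identity \eqref{eq:MTP} below gives $E_n[R]\ge(1-c)(\beta c_1)^n$. Hence, for any $s>1$, we have $E[R^s]=\infty$ once $\beta^{s-1}c_1^s>1$. Adding a separate population whose in-degrees have a power law of index $\alpha>s$ gives a model in which the hypothesis fails.
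\end{example}

The second theorem describes how a high rank arises. A single vertex with large in-degree collects a flow close to its mean $h$ and distributes it according to its personalized PageRank. A measurable function of the graph and of some of its vertices is called {\em invariant} if it is unchanged by a common left translation of all positions.

\begin{thm}\label{T.Hub}
Suppose Assumption~\ref{A.Main} holds, $\Fb$ is of power type, and $c\in(0,1)$. Let $f\ge0$ be a bounded Lipschitz function on $[0,\infty)$ that vanishes near zero. Then, as $x\to\infty$,
$$E\big[f(R/x)\,\psi(G,o)\big]=E\left[\sum_v f\big(h(T)\pi(v)/x\big)\,\psi(G,v)\right]+o\big(\Fb(x)\big),$$
uniformly over invariant functions $\psi$ with values in $[0,1]$.
\end{thm}

The last theorem evaluates the right-hand side for the standard Euclidean model.

\begin{defn}\label{D.Euclid}
Let $\Gamma=\Rd$, and let the type be a pair $(V^+,V^-)$ of positive weights with finite means. Let $\rho:[0,\infty)\to[0,1]$ be nonincreasing with $\bar\rho=\int_{\Rd}\rho(|z|^d)\,dz\in(0,\infty)$, and put
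$$p(u,v)=\rho\left(\frac{|\gamma_u-\gamma_v|^d}{V_u^+V_v^-}\right).$$
Let $(U,U')$ be any exchangeable pair of uniform variables on $(0,1)$. With an independent copy of it for each pair of vertices, draw $u\to v$ if $U\le p(u,v)$, and $v\to u$ if $U'\le p(v,u)$.
\end{defn}

Here $\kappa(s,t)=w^+(s)w^-(t)/\mu$, with $w^+=\bar\rho E[V^-]V^+$ and $w^-=\bar\rho E[V^+]V^-$, so Assumption~\ref{A.Main} holds. The case $d=1$ contains the infinite-volume version of the model of \cite{ASB}.

To state the result, give every vertex $u$, including $o$, a fresh independent copy $(U_u,U'_u)$ of $(U,U')$. For $z\in\Rd$, add to $G$ a sink $\dagger$, with an arc $u\to\dagger$ whenever $U_u\le\rho(|z|^d/V_u^+)$. Let $\Psi(z)$ be the probability, given this graph, that the damped walk from $o$ reaches $\dagger$. For $\theta>0$ define
$$\Theta=\int_{\Rd}E[\Psi(z)]\,dz,\qquad
\zeta(\theta)=\frac1{\theta\bar\rho E[V^-]}\int_{\Rd}E\left[\I\Big(U'_o\le\rho\Big(\frac{|z|^d}{\theta V^-}\Big)\Big)\Psi(z)\right]dz\ \in[0,1].$$

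\begin{thm}\label{T.Exact}
In the model of Definition~\ref{D.Euclid}, let $P(V^->x)$ be regularly varying with index $-\alpha$, $\alpha>1$, and let $c\in(0,1)$. Then $0<\Theta<\infty$, and in each of the two cases below,
\begin{equation}\label{eq:exact}
P(R>x)\sim\Theta^\alpha\,\Sigma\;P(V^->x)\sim\Big(\frac{\Theta}{\bar\rho E[V^+]}\Big)^{\alpha}\Sigma\;P(N>x),\qquad x\to\infty .
\end{equation}
\begin{enumerate}\renewcommand{\labelenumi}{\alph{enumi})}
\item Given $V^->x$, the weight $V^+$ converges in law to some $V_*\in(0,\infty)$. Then $\Sigma=E[\sum_v\pi^*(v)^\alpha]$. Here $\pi^*$ is the personalized PageRank of $o$ in the graph $G^*$ obtained by adding $o$ to $G^0$ with the arcs
$$u\to o\ \text{ if }\ U_u\le\rho(0+),\qquad o\to u\ \text{ if }\ U'_u\le\rho\big(|\gamma_u|^d/(V_*V_u^-)\big),$$
where $V_*$ is independent of everything else.
\item Given $V^->x$, the ratio $V^+/V^-$ converges in law to some $\theta_*\in(0,\infty)$. Then
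$$\Sigma=E\left[\Big(\frac{1-c}{1-c\,\zeta(\theta_*)}\Big)^\alpha\right].$$
\end{enumerate}
\end{thm}

{\bf Remarks:} (i) Case (a) includes independent weights, and case (b) includes $V^+=V^-$. Two effects that are absent from \eqref{eq:tree} enter the constant. A walk near a hub has several chances to enter it, and this is recorded by $\Theta$. A walk that leaves the hub may return to it, and this is recorded by $\Sigma$. If $\rho(0+)=1$, then every other vertex of $G^*$ points to $o$.

(ii) Suppose the term $1-c$ in \eqref{eq:PR} is replaced by $(1-c)Q_v$, where the $Q_v\ge0$ are i.i.d., independent of the graph, and regularly varying with index $\beta>1$. The rank of $o$ becomes $R^Q=\sum_uC_uQ_u$, where $C_u=(1-c)g(u,o)\le1$ and $\sum_uC_u=R$. The second main theorem of \cite{OC} applies to such a sum once the sum of the weights is known to be regularly varying. Under the hypotheses of Theorem~\ref{T.Exact} it therefore gives
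$$P(R^Q>x)\sim E\Big[\sum_uC_u^\beta\Big]P(Q_o>x)+P\big(R>x/E[Q_o]\big).$$

(iii) Theorem~\ref{T.Bounds} also applies uniformly to finite graphs. Place the model of Definition~\ref{D.Euclid} on a cubic torus of volume $n\ge1$, with $V^+\ge1$ and with $V^-$ as in Theorem~\ref{T.Exact}. Up to constants independent of $n$, the quantities $\kappa(t_u,t_v)$ and $w^\pm$ equal $(V^+_uV^-_v)\wedge n$ and $V^\pm\wedge n$. So $K_0,K_1,K_2$ can be chosen independently of $n$, and for some constant $K$,
$$K^{-1}nP(V^->x)\le E\big[\#\{v:R_v>x\}\big]\le KnP(V^->x),\qquad 1\le x\le n/K .$$

\section{The upper bound}\label{S.Upper}

In this section $W\ge1$ is any finite function of the type with $E[W]<\infty$ and
\begin{equation}\label{eq:W}
\kappa(s,t)\le w^+(s)W(t),\qquad s,t\in\mathbb T .
\end{equation}
The letter $K$ denotes constants that may change from line to line. In this section they depend only on $c$ and on the order of the moment considered. In later sections we take $W=K_0(1+w^-)$ and allow $K$ to depend on the model. We write $W(u)$ for $W(t_u)$, and similarly for $w^\pm$ and $h$. A superscript $0$ indicates a quantity computed in $G^0$.

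A {\em path} is a sequence $\sigma=(x_0,\dots,x_k)$ with $x_i\to x_{i+1}$ for all $i<k$; repetitions and $k=0$ are allowed. Its {\em weight} is $\omega(\sigma)=\prod_{i<k}(c/D_{x_i})$. We use the following quantities:
\begin{align*}
r_v&=R_v/(1-c),\ \text{the total weight of the paths ending at }v,\\
H(A,a)&=\text{the total weight of the paths that end at $a\in A$ and meet $A$ only at their end},\\
H(A)&=\textstyle\sum_{a\in A}H(A,a),\\
\xi_v&=w^+(v)/(D_v+1).
\end{align*}
Thus $H=H(\{o\})$. We omit the subscript $v$ when $v=o$.

The multivariate Mecke formula \cite[Theorem 4.4]{LP} states that, for a finite set $A$ of points and $F\ge0$,
$$E\sum_{\substack{u_1,\dots,u_j\in\eta\\ \text{distinct}}}F\big(u_1,\dots,u_j,G(\eta\cup A)\big)
=\int E\,F\big(u_1,\dots,u_j,G(\eta\cup A\cup\{u_1,\dots,u_j\})\big)\,\lambda^j(du).$$
We apply it to sums over paths, or over tuples of paths, by first fixing the {\em shape}, that is, the lengths and the pattern of coincidences among the vertices. Since $\Gamma$ is unimodular, the case $j=1$ gives the mass transport identity (cf.\ \cite{AL})
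\begin{equation}\label{eq:MTP}
E\sum_vF(G,o,v)=E\sum_vF(G,v,o)
\end{equation}
for invariant $F\ge0$. In particular $E[r]=E\sum_vg(o,v)\le1/(1-c)$. Almost surely all degrees and all ranks are finite. For an invariant function $\varphi_u\ge0$ of the graph and a vertex, Mecke's formula and \eqref{eq:W} also give
\begin{equation}\label{eq:Campbell}
E_t\sum_{u:\,u\to o}\varphi^0_u\le W(t)\,E[w^+\varphi],\qquad
E_t\sum_{u:\,o\to u}\varphi^0_u\le w^+(t)\,E[W\varphi].
\end{equation}

The first lemma is deterministic. Part (c) says that deleted vertices can pass on at most the flow they used to receive.

\begin{lem}\label{L.Flow}
Let $\mathcal G$ be a directed graph with finite out-degrees, and let $A,B$ be disjoint sets of vertices.
\begin{enumerate}\renewcommand{\labelenumi}{\alph{enumi})}
\item For $v\in A$, $r_v\le H(A)/(1-c)$.
\item A path of $\mathcal G-B$ has at least as much weight in $\mathcal G-B$ as in $\mathcal G$.
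\item $H_{\mathcal G-B}(A)\le H_{\mathcal G}(A\cup B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Splitting a path at its first visit to $A$ gives $r_v=\sum_{a\in A}H(A,a)g(a,v)$, and $g\le1/(1-c)$. This proves (a). Part (b) holds because deleting vertices does not increase out-degrees.

For (c), let $y(u)$ be the probability that the damped walk in $\mathcal G$ from $u$ visits $A\cup B$. Let $y'(u)$ be the probability that the damped walk in $\mathcal G-B$ from $u$ visits $A$. The function $y$ takes its maximal value $1$ on $A\cup B$. Hence, for $u\notin A\cup B$, $y(u)$ is at least $c$ times the average of $y$ over the out-neighbors of $u$ in $\mathcal G-B$, an empty average being zero. Iterating this inequality gives $y\ge y'$ outside $B$. Now sum over $u$.
\end{proof}

The next lemma identifies a bias towards small out-degrees with the deletion of vertices.

\begin{lem}\label{L.Thin}
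Let $A$ be a finite set of points, let $s_a\ge0$ for $a\in A$, and put $\mathcal G=G(\eta\cup A)$. Let $D'_a$ be the number of out-neighbors of $a$ in $\eta$. Given $\mathcal G$, place each $u\in\eta$ in a set $B$ independently with probability $1-e^{-\tau(u)}$, where $\tau(u)=\sum_{a\in A}s_a\I(a\to u)$. Then for all $F\ge0$,
$$E\big[e^{-\sum_as_aD'_a}F(\mathcal G)\big]=E\big[e^{-\sum_as_aD'_a}\big]\,E\big[F(\mathcal G-B)\big].$$
The same holds conditionally on the arcs inside $A$.
\end{lem}

\begin{proof}
Mark each $u\in\eta$ with its arcs to and from $A$. The marked points form a Poisson process that is independent of the arcs inside $A$, and $\sum_as_aD'_a=\sum_{u\in\eta}\tau(u)$ has finite mean. By the formula for the Laplace functional, tilting its law by $e^{-\sum_u\tau(u)}$ gives a Poisson process whose intensity is multiplied by $e^{-\tau}$. Deleting $B$ has the same effect. In both cases, given the marked points, the arcs among them are sampled as in Definition~\ref{D.Model}.
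\end{proof}

Let $X_0=o,X_1,\dots$ be the undamped walk on $G$, killed only at vertices without outgoing arcs. Any function of $X_k$ is taken to be zero if the walk has been killed earlier. By \eqref{eq:MTP}, for invariant $\varphi\ge0$,
\begin{equation}\label{eq:walk}
E[r\varphi]=\sum_{k\ge0}c^kE[\varphi_{X_k}] .
\end{equation}
We now show that the walk does not favor vertices whose out-degree is far below its mean. This gives the conditional first moment of the rank.

\begin{lem}\label{L.Mean}
For every $q\ge1$ we have $E[r\xi^q]\le K$. Moreover, $(1-c)E_t[r]\le h(t)\le KW(t)$ for all $t$.
\end{lem}

\begin{proof}
We first prove that
\begin{equation}\label{eq:exp}
E\big[e^{w^+(X_k)/2}\,2^{-D_{X_k}}\big]\le2^k .
\end{equation}
Fix a shape for a path $\sigma=(o,x_1,\dots,x_k)$, with vertex set $A$ and with $j\le k$ vertices other than $o$. Let $F=c^{-k}\omega(\sigma)$ if all arcs of $\sigma$ are present, and $F=0$ otherwise. Given $T$, the contribution of this shape to \eqref{eq:exp} is at most
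$$\int e^{w^+(x_k)/2}\,E\big[2^{-D'_{x_k}}F(G(\eta\cup A))\big]\,d\lambda^j .$$
Apply Lemma~\ref{L.Thin} with $s_{x_k}=\log2$ and all other $s_a=0$. Since $E[2^{-D'_{x_k}}]=e^{-w^+(x_k)/2}$, the integrand is the mean of $F$ after each out-neighbor of $x_k$ in $\eta$ has been deleted with probability $1/2$. By Lemma~\ref{L.Flow}(b), this mean can only increase if every point of $\eta$ is deleted with probability $1/2$. We are then in the model with intensity $\lambda/2$. As $\lambda^j\le2^k(\lambda/2)^j$, Mecke's formula bounds the contribution by $2^k$ times the probability that the walk in that model follows a path of the given shape. Summing over shapes proves \eqref{eq:exp}.

Put $Z=w^+(X_k)/2-(D_{X_k}+k)\log2$. By \eqref{eq:exp}, $P(Z>z)\le e^{-z}$ for $z>0$. Also $\xi_{X_k}\le2\max\{Z,0\}+2(k+1)$. Hence $E[\xi_{X_k}^q]\le K(k+1)^q$, and \eqref{eq:walk} gives $E[r\xi^q]\le K$.

By Lemma~\ref{L.Flow}(b), and because an in-neighbor $u$ of $o$ has out-degree $D_u^0+1$ in $G$,
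\begin{equation}\label{eq:cavity}
H\le1+\sum_{u:\,u\to o}\frac{r_u^0}{D_u^0+1}.
\end{equation}
So \eqref{eq:Campbell} gives $h(t)\le1+W(t)E[r\xi]\le KW(t)$. Finally, $(1-c)r\le H$ by Lemma~\ref{L.Flow}(a).
\end{proof}

The following proposition is the central estimate. Its proof writes negative powers of the degrees as gamma integrals in order to keep a Poisson structure. This device is familiar from the theory of normalized random measures \cite{JLP}.

\begin{prop}\label{P.Moments}
For every integer $m\ge2$, $\ E[r^m]\le K\,(E[W])^{m-2}E[W^m]$.
\end{prop}

\begin{proof}
Assume $E[W^m]<\infty$ and put $q=m-1$. For a vertex $u$ and a path $\sigma=(x_0,\dots,x_k)$, let
$$Y_u=W(u)+E[W^2]\,\xi_u,\qquad Y(\sigma)=\sum_{i=0}^kY_{x_i}.$$

{\bf Step 1: the flow into a fixed set.} Use the notation of Lemma~\ref{L.Thin}, and condition on the arcs inside $A$ throughout this step. By Lemma~\ref{L.Flow}(c) and (b),
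$$H_{\mathcal G-B}(A)\le\sum_{v\in A\cup B}H_{\mathcal G}(A\cup B,v)
\le\sum_{a\in A}H_{G(\eta\cup\{a\})}(\{a\})+\sum_{u\in B}H_{G(\eta)}(\{u\}),$$
where the graphs on the right are induced subgraphs of $\mathcal G$. The first sum has mean $\sum_ah(a)$. Given $\eta$, the set $B$ is independent of $G(\eta)$ and contains $u$ with probability at most $\sum_as_ap(a,u)$. By Mecke's formula and \eqref{eq:W}, the second sum therefore has mean at most
$$\sum_as_a\int p(a,u)h(u)\,\lambda(du)\le\sum_as_aw^+(a)E[Wh].$$
Since $D_a-D'_a$ is fixed by the conditioning, Lemmas~\ref{L.Thin} and~\ref{L.Mean} give
\begin{equation}\label{eq:tilted}
E\big[e^{-\sum_as_aD_a}H(A)\big]\le K\,E\big[e^{-\sum_as_aD_a}\big]\sum_{a\in A}\big(W(a)+s_aw^+(a)E[W^2]\big).
\end{equation}

Let $n_a\ge0$ be integers such that $a$ has an out-neighbor in $A$ whenever $n_a\ge1$. Set $s_a=0$ if $n_a=0$. Otherwise integrate \eqref{eq:tilted} against $s_a^{n_a-1}ds_a/(n_a-1)!$ on $(0,\infty)$. This turns $e^{-s_aD_a}$ into $D_a^{-n_a}$, and $s_ae^{-s_aD_a}$ into $n_aD_a^{-n_a-1}$. Since $w^+(a)/D_a\le2\xi_a$ when $D_a\ge1$, we obtain
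\begin{equation}\label{eq:key}
E\Big[H(A)\prod_aD_a^{-n_a}\Big]\le K\,E\Big[\sum_{a\in A}\big(W(a)+n_aE[W^2]\xi_a\big)\prod_aD_a^{-n_a}\Big].
\end{equation}
The constant does not depend on $A$ or on the $n_a$.

{\bf Step 2: summing over paths.} Fix $\ell\ge1$. Call a path {\em admissible} if it ends at $o$, has length at most $\ell$, and has $W\le\ell$ at all its vertices. Let $\bar r$ be the total weight of the admissible paths.

All moments of $\bar r$ are finite. Indeed, a fixed number of admissible paths can have only finitely many shapes, and each shape contains a spanning tree directed towards $o$. The arcs of this tree join distinct pairs, so they are independent. In Mecke's formula we can then integrate out the leaves one at a time, and each integral is at most $\sup\{w^-(t):W(t)\le\ell\}\le\mu\ell$.

Expand $\bar r^{\,q}$ as a sum over $q$-tuples of admissible paths, and let $A$ be the set of vertices of the tuple. As $o\in A$, Lemma~\ref{L.Flow}(a) gives $\bar r\le H(A)/(1-c)$. For each shape apply Mecke's formula, then \eqref{eq:key} with $n_a$ the total number of steps out of $a$, and then Mecke's formula in reverse. This yields
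$$E[\bar r^{\,q+1}]\le K\,E\sum_{\sigma_1,\dots,\sigma_q}\ \prod_{j=1}^q\omega(\sigma_j)\sum_{j=1}^qY(\sigma_j)
=Kq\,E\Big[\bar r^{\,q-1}\sum_\sigma\omega(\sigma)Y(\sigma)\Big],$$
where all sums run over admissible paths. Put $S=\sum_\sigma\omega(\sigma)Y(\sigma)^q$. H\"older's inequality, applied to the sum and then to the expectation, gives
$$E[\bar r^{\,q+1}]\le KE\big[\bar r^{\,q-1/q}S^{1/q}\big]\le K\big(E[\bar r^{\,q+1}]\big)^{1-1/q}\big(E[S]\big)^{1/q}.$$
Since the left side is finite, $E[\bar r^{\,q+1}]\le KE[S]$.

{\bf Step 3: the bound on $E[S]$.} Let $c'=(1+c)/2$, and let $r'$ denote $r$ computed with damping factor $c'$. By \eqref{eq:MTP}, convexity and \eqref{eq:walk},
$$E[S]\le\sum_{k\ge0}c^k(k+1)^{q-1}\sum_{i=0}^kE[Y_{X_i}^q]\le K\sum_{i\ge0}(c')^iE[Y_{X_i}^q]=KE[r'Y_o^q].$$
By Lemma~\ref{L.Mean} for $c'$, this is at most $K(E[W^{q+1}]+(E[W^2])^q)$. H\"older's inequality gives $(E[W^2])^q\le(E[W])^{q-1}E[W^{q+1}]$. Letting $\ell\to\infty$ completes the proof.
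\end{proof}

To pass from moments to tails, fix $y\ge1$ and call $u$ a {\em hub} if $W(u)>y$. Write $r=r^{\le}+r^{>}$, where $r^{>}$ is the weight of the paths to $o$ that contain a hub, and $r^{\le}$ is the weight of the others.

\begin{prop}\label{P.Split}
We have $E[r^{>}]\le KE[W\I(W>y)]$. If $E[W\I(W>y)]\le1/2$, then for every integer $m\ge2$,
$$E[(r^{\le})^m]\le K(E[W])^{m-2}E[W^m\I(W\le y)].$$
\end{prop}

\begin{proof}
Since $r^>\le\sum_u\I(W(u)>y)\,r_u\,g(u,o)$, the first claim follows from \eqref{eq:MTP} and Lemma~\ref{L.Mean}.

For the second, remove all arcs that start or end at a hub. The result is again a model as in Definition~\ref{D.Model}, and we mark its quantities with a tilde. By Lemma~\ref{L.Flow}(b), $r^\le\le\tilde r$. If $W(s)\le y$, then \eqref{eq:W} gives
$$\tilde w^+(s)\ge w^+(s)\big(1-E[W\I(W>y)]\big)\ge w^+(s)/2 .$$
So the new model satisfies \eqref{eq:W} with $\widetilde W=2W\I(W\le y)+\I(W>y)$. Because $P(W\le y)\ge1/2$, we have $E[\widetilde W^m]\le(2^m+1)E[W^m\I(W\le y)]$. Now apply Proposition~\ref{P.Moments}.
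\end{proof}

\section{The lower bound}\label{S.Lower}

From now on Assumption~\ref{A.Main} is in force and $W=K_0(1+w^-)$. The order of magnitude of the lower bound comes from paths of length one, as in \cite{GHL,HHL}.

\begin{lem}\label{L.Lower}
With $K_1$ as in Theorem~\ref{T.Bounds}, $P(R>x)\ge\Fb(K_1x)/2$ for all $x\ge1$.
\end{lem}

\begin{proof}
Fix $t$ with $w=w^-(t)>K_1x$, and note that $w>16$. Chebyshev's inequality gives $P_t(N\le w/2)\le4/w\le1/4$. By \eqref{eq:Campbell} and the choice of $L$, the number of in-neighbors $u$ of $o$ with $D_u^0\ge L$ has mean at most $W(t)/(32K_0)\le w/16$. It therefore exceeds $w/4$ with probability at most $1/4$.

Thus, with probability at least $1/2$, at least $w/4$ in-neighbors of $o$ have out-degree at most $L$ in $G$. On this event $R\ge c(1-c)w/(4L)>x$.
\end{proof}

The sharp lower bound rests on the inequality $R_v\ge H\pi(v)$, which counts the paths to $v$ that visit $o$. The next lemma shows that $H$ is close to its mean when $o$ has many in-neighbors. It also treats the quantity
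$$H^+=\sum_{u:\,o\to u}P\big(\text{the damped walk from $u$ visits $o$}\mid G\big),$$
which governs returns to $o$: if $D\ge1$, then
\begin{equation}\label{eq:return}
\pi(o)=\frac{1-c}{1-cH^+/D}.
\end{equation}

\begin{lem}\label{L.LLN}
For every $\delta>0$ there is $K_\delta<\infty$ such that, for all $t$,
$$E_t|H-h(t)|\le\delta W(t)+K_\delta\sqrt{W(t)},\qquad
E_t\big|H^+-E_t[H^+]\big|\le\delta w^+(t)+K_\delta\sqrt{w^+(t)} .$$
\end{lem}

\begin{proof}
Write $H=1+\sum_{u\in\eta}J_u$, where $J_u$ is the weight of the paths that end with the arc $u\to o$ and do not visit $o$ earlier. Fix an integer $n\ge1$ and a compact set $\Lambda\subseteq\Gamma$ containing $e$. Define a local version $\tilde J_u$ as follows. Delete the points of $\eta$ with positions outside $\gamma_u\Lambda$, compute $J_u$ in the remaining graph from the paths of length at most $n+1$, and take the minimum with $n$.

Let $r_v^{[n]}$ be the weight of the paths to $v$ of length at most $n$. Let $\mathcal E_v$ be the event that some vertex within graph distance $n+1$ of $v$, directions ignored, has its position outside $\gamma_v\Lambda$. The argument for \eqref{eq:cavity} gives $|J_u-\tilde J_u|\le\I(u\to o)\,\varphi_u^0$, where
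$$\varphi_v=\frac{r_v-r_v^{[n]}+r_v\I(r_v>n)}{D_v+1}+n\I(\mathcal E_v).$$
We know that $E[r\xi]<\infty$, that $E[w^+]<\infty$, and that $G$ is locally finite. By dominated convergence we can choose first $n$ and then $\Lambda$ so that $E[w^+\varphi]\le\delta/2$. By \eqref{eq:Campbell},
$$E_t\sum_u|J_u-\tilde J_u|\le\delta W(t)/2 .$$

Next, $0\le\tilde J_u\le n\I(u\to o)$, and $\tilde J_u$ depends only on the subgraph induced by $o$ and the points of $\eta$ in $\gamma_u\Lambda$. Compute the variance of $\sum_u\tilde J_u$ by Mecke's formula. A pair $u,u'$ with $\gamma_u\Lambda\cap\gamma_{u'}\Lambda=\emptyset$ contributes nothing, because the two variables are independent and neither is affected by inserting the other point. For given $u$, the remaining points $u'$ have $\lambda$-measure $|\Lambda\Lambda^{-1}|$, the Haar measure of $\Lambda\Lambda^{-1}$. Hence
$$\operatorname{Var}_t\Big(\sum_u\tilde J_u\Big)\le n^2\big(1+|\Lambda\Lambda^{-1}|\big)\,w^-(t).$$
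The last two displays prove the first inequality.

For the second, localize the summands of $H^+$ in the same way. They are bounded by $\I(o\to u)$, and the error is at most $\I(o\to u)\varphi_u^0$ with $\varphi_v=c^n+\I(\mathcal E_v)$. Choose $n$ and $\Lambda$ so that $E[W\varphi]\le\delta/2$, and use the second part of \eqref{eq:Campbell}. The variance of the localized sum is at most $(1+|\Lambda\Lambda^{-1}|)w^+(t)$.
\end{proof}

\section{Proofs of the main theorems}\label{S.Proofs}

Two more lemmas are needed. The first shows that the vertices fed by $o$ would have ordinary ranks without $o$, whatever the type of $o$.

\begin{lem}\label{L.Tight}
If $D\ge1$, then $\pi(v)\le r_v^0/D$ for $v\ne o$. Moreover,
$$\lim_{\ell\to\infty}\ \sup_t\,E_t\sum_{v\ne o}\pi(v)\I(r_v^0>\ell)=0 .$$
\end{lem}

\begin{proof}
If $D=0$, then $\pi(v)=0$ for $v\ne o$. Otherwise, split a path from $o$ to $v$ at its last visit to $o$. Since $\pi(o)\le1$, Lemma~\ref{L.Flow}(b) gives
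$$\pi(v)\le\frac1D\sum_{u:\,o\to u}g^0(u,v)\le\frac{r_v^0}{D}.$$
Put $\varphi_u=\sum_vg(u,v)\I(r_v>\ell)\le1/(1-c)$, and let $M\ge2$. The event $\{1\le D<w^+(t)/M\}$ is empty unless $w^+(t)>M$, so by Chebyshev's inequality its probability is at most $4/M$. Using \eqref{eq:Campbell} on its complement, we get
$$E_t\sum_{v\ne o}\pi(v)\I(r_v^0>\ell)\le\frac4M+M\,E[W\varphi].$$
By dominated convergence $E[W\varphi]\to0$ as $\ell\to\infty$. Then let $M\to\infty$.
\end{proof}

The second lemma computes the means in Lemma~\ref{L.LLN} for the Euclidean model.

\begin{lem}\label{L.Euclid}
In the model of Definition~\ref{D.Euclid} we have $0<\Theta<\infty$. Let $t=(v^+,v^-)$ with $v^-\to\infty$. Then $h(t)/v^-\to\Theta$. If also $v^+/v^-\to\theta\in(0,\infty)$, then $E_t[H^+]/w^+(t)\to\zeta(\theta)$.
\end{lem}

\begin{proof}
For $y>0$, define $\Psi_y(z)$ like $\Psi(z)$, but with an arc $u\to\dagger$ whenever $U_u\le\rho(|z-y^{-1/d}\gamma_u|^d/V_u^+)$. In the sums defining $H$ and $H^+$, apply Mecke's formula to the starting vertex, translate that vertex to the origin, and write the position of the target as $(v^-)^{1/d}z$. This gives
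\begin{align*}
h(t)&=1+v^-\int E[\Psi_{v^-}(z)]\,dz,\\
E_t[H^+]&=v^-\int E\left[\I\Big(U'_o\le\rho\Big(\frac{v^-|z|^d}{v^+V^-}\Big)\Big)\Psi_{v^-}(z)\right]dz .
\end{align*}

A walk in the graph with a sink can be run along the damped walk in $G$. Each time it attempts a step from a vertex $u$ linked to $\dagger$, it is diverted to $\dagger$ with probability $1/(D_u+1)$. Consequently, if the sets of vertices linked to the sink are $S$ and $S'$, the two absorption probabilities differ by at most $\sum_{u\in S\triangle S'}g(o,u)/(D_u+1)$.

Taking $S'=\emptyset$ and using \eqref{eq:MTP}, we find
$$\Theta\le E\sum_u\frac{g(o,u)\,\bar\rho V_u^+}{D_u+1}=\frac{E[r\xi]}{E[V^-]}<\infty .$$
The possible arc $o\to\dagger$ shows that $\Theta>0$. The same comparison gives
$$\int E|\Psi_y(z)-\Psi(z)|\,dz\le E\sum_u\frac{g(o,u)}{D_u+1}
\int\left|\rho\Big(\frac{|z-y^{-1/d}\gamma_u|^d}{V_u^+}\Big)-\rho\Big(\frac{|z|^d}{V_u^+}\Big)\right|dz .$$
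The inner integral is at most $2\bar\rho V_u^+$, and it tends to zero as $y\to\infty$ by the continuity of translations in $L^1$. So the left side tends to zero, which proves $h(t)/v^-\to\Theta$.

Since $\rho$ has at most countably many discontinuities, the indicator in the formula for $E_t[H^+]$ converges almost everywhere to the indicator in the definition of $\zeta(\theta)$. The last claim follows by dominated convergence, because $w^+(t)=\bar\rho E[V^-]v^+$.
\end{proof}

We now prove the three theorems in order.

\begin{proof}[Proof of Theorem~\ref{T.Bounds}]
The lower bound is Lemma~\ref{L.Lower}. For the upper bound, suppose first that $E[W\I(W>x)]>1/2$. Since $E[R]\le1$, we have $P(R>x)\le1/x\le2E[(W/x)\I(W>x)]$. In the opposite case, Proposition~\ref{P.Split} with $y=x$ and Markov's inequality give
$$P(R>x)\le P(r^\le>x/2)+P(r^>>x/2)\le K\,E\big[(W/x)\wedge(W/x)^m\big],$$
where $K$ depends only on $c$, $m$ and an upper bound for $E[W]=K_0(1+\mu)$. This proves \eqref{eq:bounds}.

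Suppose now that \eqref{eq:power} holds, and take $m>b$. Then $P(W>y)\le K\Fb(y)$ for $y\ge1$, and integrating \eqref{eq:power} gives
\begin{equation}\label{eq:Karamata}
E[W\I(W>y)]\le Ky\Fb(y),\qquad E[W^m\I(W\le y)]\le Ky^m\Fb(y),\qquad y\ge1 .
\end{equation}
Hence $P(R>x)\asymp\Fb(x)$. Since $N$ is Poisson with mean $w^-$ given $T$, for each $\delta\in(0,1)$ there is $\delta'>0$ such that
\begin{equation}\label{eq:Poisson}
(1-o(1))\Fb((1+\delta)x)\le P(N>x)\le\Fb((1-\delta)x)+e^{-\delta'x}.
\end{equation}
So $P(N>x)\asymp\Fb(x)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Hub}]
Let $f=0$ on $[0,\delta_0]$, and put $f_1(s)=f(s)/s$ with $f_1(0)=0$. The function $f_1$ is bounded and Lipschitz. Fix $m>b$ and $\epsilon\in(0,1)$, define hubs with the threshold $y=\epsilon x$, and write $\psi_v=\psi(G,v)$. Then
\begin{equation}\label{eq:twoterms}
E[f(R/x)\psi_o]=E\Big[\frac{r^\le}{r}f(R/x)\psi_o\Big]+\frac{1-c}{x}E\big[r^>f_1(R/x)\psi_o\big].
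\end{equation}
None of the estimates below depends on $\psi$.

For $\delta>0$ and large $x$, Theorem~\ref{T.Bounds}, Proposition~\ref{P.Split} and \eqref{eq:Karamata} bound the first term by
$$K\delta P(R>\delta_0x)+KP(r^\le>\delta x)\le K\big(\delta+\delta^{-m}\epsilon^{m-b}\big)\Fb(x).$$
This is an arbitrarily small multiple of $\Fb(x)$ if we choose first $\delta$ and then $\epsilon$ small. It remains to treat the second term for fixed small $\epsilon$.

Let $A$ be the set of hubs, and put $H'=H(A,o)$ when $o\in A$. Splitting paths at their first hub gives $r^>=\sum_{u\in A}H(A,u)g(u,o)$. By \eqref{eq:MTP}, the second term of \eqref{eq:twoterms} equals
\begin{equation}\label{eq:transported}
\frac1xE\Big[\I(W>\epsilon x)\,H'\sum_v\pi(v)f_1(R_v/x)\psi_v\Big].
\end{equation}
Since $h\le KW$, the expectation on the right-hand side of the theorem equals, for small $\epsilon$,
\begin{equation}\label{eq:target}
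\frac1xE\Big[\I(W>\epsilon x)\,h\sum_v\pi(v)f_1(h\pi(v)/x)\psi_v\Big].
\end{equation}
The paths to $v$ that visit $o$ contribute exactly $H\pi(v)$ to $R_v$. By Lemma~\ref{L.Flow}(b) the others contribute at most $r_v^0$, where we set $r_o^0=0$. Thus $|R_v-h\pi(v)|\le|H-h|+r_v^0$. It follows that \eqref{eq:transported} and \eqref{eq:target} differ by at most $Kx^{-1}E[\I(W>\epsilon x)\Delta(T)]$, where
$$\Delta(t)=E_t|H'-h|+h(t)\,E_t\sum_v\pi(v)\Big(1\wedge\frac{|H-h|+r_v^0}{x}\Big).$$

As $H'\le H$ and $\sum_v\pi(v)\le1$, we have $\Delta\le3h\le KW$. By \eqref{eq:Karamata} and \eqref{eq:power}, for $M\ge1$ the types with $W>Mx$ therefore contribute at most $KM^{1-a}\Fb(x)$.

Consider the types with $\epsilon x<W(t)\le Mx$. The difference $H-H'$ is the weight of the paths that visit another hub before they first reach $o$. Arguing as for \eqref{eq:cavity} and using \eqref{eq:Campbell}, we get
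$$E_t[H-H']\le W(t)\,E[r^>\xi].$$
As $x\to\infty$ we have $r^>\downarrow0$ almost surely, and $E[r\xi]<\infty$. So the right side is $o(x)$. By Lemma~\ref{L.LLN}, $E_t|H-h|=o(x)$. Together with Lemma~\ref{L.Tight}, these estimates give $\Delta(t)=o(x)$ uniformly over the types considered. These types have probability $O(\Fb(x))$, so they contribute $o(\Fb(x))$. Since $a>1$, letting $M\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Exact}]
The tail $\Fb(x)=P(\bar\rho E[V^+]V^->x)$ is regularly varying, and $P(N>x)\sim\Fb(x)$ by \eqref{eq:Poisson}. So only the first relation in \eqref{eq:exact} needs proof. Take $f$ as in Theorem~\ref{T.Hub} and put
$$\Phi_x(t)=E_t\sum_vf\big(h(t)\pi(v)/x\big).$$
Since $h(t)\le K(1+v^-)$, there is $\epsilon>0$ such that $\Phi_x(t)\le K(v^-/x)\I(v^->\epsilon x)$ for large $x$. We first find the limit of $\Phi_x(t)$ along types $t=(v^+,v^-)$ with $v^-/x\to s\in(0,\infty)$. By Lemma~\ref{L.Euclid}, $h(t)/x\to\Theta s$.

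{\bf Case 1:} $v^+\to v_*\in(0,\infty)$.

Construct all the graphs from the same $G^0$, using $(U_u,U'_u)$ for the arcs between $u$ and $o$. Almost surely, for every $u$, these two arcs eventually agree with those of $G^*$ with $V_*=v_*$. Since $\rho$ is monotone, the out-neighbors of $o$ eventually lie in the finite set obtained for $v^+=2v_*$. Hence, for each $n$, the paths of length at most $n$ from $o$, and their weights, are eventually those of $G^*$. Longer paths contribute at most $c^{n+1}$ to $\sum_v\pi(v)$, so $\pi\to\pi^*$ in $\ell^1$ almost surely. Since $f$ is Lipschitz with $f(0)=0$, bounded convergence gives
\begin{equation}\label{eq:Phi}
\Phi_x(t)\to E\sum_vf\big(\Theta s\,\pi^*(v)\big).
\end{equation}

{\bf Case 2:} $v^+/v^-\to\theta\in(0,\infty)$.

Now $w^+(t)\to\infty$ and $D/w^+(t)\to1$ in probability. By \eqref{eq:return} and Lemmas~\ref{L.LLN} and~\ref{L.Euclid}, $\pi(o)\to(1-c)/(1-c\zeta(\theta))$ in probability. Since $f$ vanishes near zero and $h(t)/x$ is bounded, Lemma~\ref{L.Tight} gives
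$$E_t\sum_{v\ne o}f\big(h(t)\pi(v)/x\big)\le K\,E_t\sum_{v\ne o}\pi(v)\I(r_v^0>D/K)\to0 .$$
So \eqref{eq:Phi} holds with $\pi^*$ equal to the single mass $(1-c)/(1-c\zeta(\theta))$ at $o$.

It remains to integrate over the type. Under (a), given $V^->\epsilon x$, the pair $(V^-/x,V^+)$ converges in law to $(\epsilon Z,V_*)$, where $P(Z>z)=z^{-\alpha}$ for $z\ge1$ and $Z$ is independent of $V_*$. This follows by applying the hypothesis at each level $z\epsilon x$. Under (b) the same holds for $(V^-/x,V^+/V^-)$, with $\theta_*$ in place of $V_*$. Since $\alpha>1$, the variables $V^-/x$ are uniformly integrable under this conditioning.

We may take $\epsilon$ so small that $f=0$ on $[0,\Theta\epsilon]$. Theorem~\ref{T.Hub} with $\psi=1$, relation \eqref{eq:Phi} and the extended continuous mapping theorem then give
$$\frac{E[f(R/x)]}{P(V^->x)}\to\int_0^\infty E\Big[\sum_vf\big(\Theta s\,\pi^*(v)\big)\Big]\alpha s^{-\alpha-1}ds
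=\Theta^\alpha\,\Sigma\int_0^\infty f(s)\,\alpha s^{-\alpha-1}ds ,$$
where the expectation now also averages over $V_*$ or $\theta_*$. Approximating the indicator of $(1,\infty)$ from above and below by such functions $f$ proves \eqref{eq:exact}.
\end{proof}

\end{document}
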